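\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The first widths of the disk by rotating quadrants]{The first widths of the disk and of nearly round ellipses by rotating quadrants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Donato's theorem on the first four $p$-widths of the unit disk and of nearby ellipses, without varifolds or the min-max theorem. The proof also determines the third and fourth widths of these ellipses. If the axes satisfy $d\leq D\leq 6d/5$, the first four widths are $d$, $D$, $2d$ and $d+D$.
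\end{abstract}

\maketitle

\section{Introduction}

The widths $\omega_1(M)\leq\omega_2(M)\leq\cdots$ of a compact Riemannian manifold $M$ are min-max values of the area on mod 2 relative cycles of codimension one. They go back to Gromov \cite{Gromov} and Guth \cite{Guth}, and Liokumovich, Marques and Neves \cite{LMN} proved that they obey a Weyl law. Exact values are known for few spaces. Aiex \cite{Aiex} found the first eight widths of the round two-sphere, and Chodosh and Mantoulidis \cite{CM} found all of them. For surfaces with boundary there are results of Donato and Montezuma \cite{DM} on the first width, of Chodosh and Cholsaipant \cite{CC} on polygons, and of Marx-Kuo \cite{MK} on the hemisphere. Recently Sun \cite{Sun} treated flat tori and their finite quotients.

Donato \cite[Theorem 4.3]{Donato} proved that the first four widths of the unit disk $B^2$ are $2,2,4,4$. For a full ellipse $E^2$ close to $B^2$, with axes $d\leq D$, the same theorem gives $\omega_1=d$, $\omega_2=D$ and $\omega_3,\omega_4\in\{2d,d+D,2D\}$. The proof combines a free boundary Almgren--Pitts theorem, a regularity theorem for almost minimizing varifolds, a classification of geodesic networks of low mass, and an estimate for the length of conics.

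Our purpose is to prove this result directly, in the sharper form
$$\omega_1(E^2)=d,\qquad \omega_2(E^2)=D,\qquad \omega_3(E^2)=2d,\qquad \omega_4(E^2)=d+D$$
for $D\leq 6d/5$ (see Theorem \ref{main}). We have not found the last two values in the literature for $d<D$. None of the four ingredients above is used. In particular, Donato's regularity theorem, which has independent interest, is bypassed and is not reproved here.

The idea is easiest to see for $\omega_3(B^2)\geq 4$. Cut the disk into four quadrants. A continuous function on a quadrant has a level set with a component touching all three sides, and such a component has length at least $1$. Asking that this level be zero in every quadrant imposes four odd equations. A $3$-sweepout supplies three parameters, and rotating the quadrants supplies the fourth. For $\omega_2(E^2)$ and $\omega_4(E^2)$ we also move the center of the quadrants. A single mollification turns cycles into continuous functions. The matching upper bounds come from lines, V-shaped graphs and rectangular hyperbolas.

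Several of the tools are borrowed. Adding lower bounds from disjoint regions is the Lusternik--Schnirelmann method of \cite{Gromov,Guth}, and sweepouts by zero sets come from the same papers. Moving partitions are familiar from Gromov's waist theorem \cite{Gromov} and from partitions of measures by fans \cite{BM}. The fact about level sets is the continuous form of the game of Y, and is close to the simplest case of Karasev's central point theorem \cite{Karasev}. The functional $\zeta$ built from it approximates a quasi-state in the sense of Aarnes \cite{Aarnes}. Sun \cite{Sun} also obtains sharp lower bounds from Cauchy's perimeter formula and odd maps on the space of fillings, with polygons that come from the homology of the torus.

Section \ref{sec:2} contains the definitions and a Borsuk--Ulam lemma. Section \ref{sec:3} proves the lower bounds. Section \ref{sec:4} constructs the sweepouts and concludes the proof.

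\section{Preliminaries}\label{sec:2}

We identify $\R^2$ with $\mathbb{C}$ and fix
$$E^2=\{x^2/a^2+y^2/b^2\leq 1\},\qquad b\leq a\leq 6b/5.$$
Put $d=2b$, $D=2a$ and $\kappa=(a-b)/2$. In the direction $e^{i\theta}$, the radial function and the support function of $E^2$ are
$$r(\theta)=(a^{-2}\cos^2\theta+b^{-2}\sin^2\theta)^{-1/2},\qquad h(\theta)=(a^2\cos^2\theta+b^2\sin^2\theta)^{1/2}.$$
By Jensen's inequality,
\begin{equation}\label{means}
r(\theta)\leq a\cos^2\theta+b\sin^2\theta=\frac{a+b}{2}+\kappa\cos2\theta\leq h(\theta).
\end{equation}
The map $T(x,y)=(bx/a,y)$ sends $E^2$ to the disk of radius $b$ and does not increase lengths. It turns every vector by less than $6^\circ$, since the tangent of the turning angle is at most $(a-b)/(2\sqrt{ab})<1/10$.

A \emph{continuum} is a nonempty compact connected set. For a planar continuum $K$, let $\per K$ be the perimeter of its convex hull, a segment being counted twice. Cauchy's formula says that $\per K$ is the integral, over $\theta\in[0,\pi]$, of the length of the orthogonal projection of $K$ along $e^{i\theta}$.

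\subsection{Relative Flat Cycles}

Let $M$ be a full ellipse, and let $\mathcal{Z}(M)$ be its space of relative mod 2 flat $1$-cycles, with the flat topology. Let $\mathcal{S}(M)$ be the set of functions $s:\operatorname{int}M\to\{\pm1\}$ of bounded variation, with the $L^1$ topology. We write $\partial s$ for the relative cycle bounding $\{s=1\}$. Its mass is
$$\M(\partial s)=\frac12\int_{\operatorname{int}M}|Ds|.$$
We use the standard description of $\mathcal{Z}(M)$: the map $\partial:\mathcal{S}(M)\to\mathcal{Z}(M)$ is a double cover with fibers $\{s,-s\}$, and its characteristic class is the generator $\overline\lambda$ of $H^1(\mathcal{Z}(M))$. See \cite[Section 5]{MN} and, for planar domains, \cite[Section 2 and Appendix A]{CC}. All cohomology has $\Z_2$ coefficients.

\subsection{Min-Max Definitions}

A continuous map $\Phi:X\to\mathcal{Z}(M)$ on a finite cubical complex is a \emph{$p$-sweepout} if $(\Phi^*\overline\lambda)^p\neq0$. It has \emph{no concentration of mass} if the mass of $\Phi(x)$ in a disk of radius $\rho$ tends to $0$ with $\rho$, uniformly in $x$ and in the center. The width $\omega_p(M)$ is the infimum of $\sup_x\M(\Phi(x))$ over the $p$-sweepouts with no concentration of mass.

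\subsection{A Borsuk--Ulam Lemma}

Let $\widetilde X\to X$ be a double cover of a finite complex, with characteristic class $\lambda$ and involution $s\mapsto-s$. Let $Z\subset\R^2$ be a closed disk centered at $0$. Let $m\geq2$ be even, and write $\varphi_j=\varphi+2\pi j/m$ for $\varphi\in\R$ and $0\leq j<m$.

\begin{lemma}\label{BU}
Let $f(s,\varphi,z)$ be a continuous real function on $\widetilde X\times\R\times Z$ which is odd in $s$ and $2\pi$-periodic in $\varphi$.
\begin{itemize}
\item[(i)] If $\lambda^{m-1}\neq0$, there is $(s,\varphi)$ such that $f(s,\varphi_j,0)=0$ for all $j$.
\item[(ii)] Let $g$ and $k$ be continuous maps from $\widetilde X\times\R\times Z$ to $\R$ and to $\operatorname{int}Z$, respectively, both even in $s$. Suppose that $\varphi\mapsto\varphi+2\pi/m$ changes the sign of $g$ and preserves $k$. If $\lambda^m\neq0$, there is $(s,\varphi,z)$ such that
$$f(s,\varphi_j,z)=0\ \text{ for all } j,\qquad g(s,\varphi,z)=0,\qquad k(s,\varphi,z)=z.$$
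\end{itemize}
\end{lemma}

\begin{proof}
Let $C=\R/(2\pi/m)\Z$, let $\mu$ be the M\"obius line bundle on $C$, and put $\sigma=w_1(\mu)$. Let $W$ be the $\R^m$-bundle on $C$ whose monodromy shifts the coordinates cyclically. This shift has determinant $-1$ because $m$ is even, so $W\cong\R^{m-1}\oplus\mu$. Let $\Lambda$ be the line bundle of the cover. The functions $f(s,\varphi_j,z)$ form a section of $V=\Lambda\otimes W$ over $Y=X\times C\times Z$. The top Stiefel--Whitney class of $V$ is
$$w_m(V)=\lambda^{m-1}(\lambda+\sigma)=\lambda^m+\lambda^{m-1}\sigma.$$
If $\lambda^{m-1}\neq0$, this class is nonzero on $X\times C\times\{0\}$ by the K\"unneth formula. Hence the section has a zero there, which proves (i).

In (ii), adjoining $g$ gives a section of $V\oplus\mu$, whose top class is $\lambda^m\sigma$. This class vanishes on the open set $U_1$ where the section is nonzero, so it lifts to $H^*(Y,U_1)$. Let $\beta\in H^2(Y,X\times C\times\partial Z)$ be the pullback of the generator of $H^2(Z,\partial Z)$. Since $z-tk\neq0$ for $z\in\partial Z$ and $0\leq t\leq1$, the class $\beta$ is also the pullback by $z-k$ of the generator of $H^2(\R^2,\R^2\setminus\{0\})$. So it lifts to $H^2(Y,U_2)$, where $U_2=\{k\neq z\}$. If there were no solution, then $U_1\cup U_2=Y$, and hence $\lambda^m\sigma\beta=0$. This contradicts the K\"unneth formula.
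\end{proof}

\section{Level Sets in Quadrants}\label{sec:3}

In this section we find continua on which a mollified cycle nearly vanishes, and we use them to bound the widths from below.

\subsection{Spanning Sets}

The quarter disk $\Delta=\{\rho e^{it}:0\leq\rho\leq1,\ |t|\leq\pi/4\}$ has three closed sides: two \emph{legs} and an \emph{arc}. A continuum in $\Delta$ is \emph{spanning} if it meets all three. We write $\osc_Ku=\max_Ku-\min_Ku$.

\begin{lemma}\label{Y}
Any two spanning continua intersect. For every $u\in C(\Delta)$ and $\varepsilon>0$ there is a spanning continuum $K$ with $\osc_Ku<\varepsilon$.
\end{lemma}

\begin{proof}
Suppose that $K$ and $K'$ are spanning and disjoint. Choose a point of $K$ on each side and delete these points from $\partial\Delta$. Each remaining component misses a side, so $K'$ meets two different components. Thus $K$ and $K'$ contain interlacing pairs of boundary points. By the Jordan curve theorem, this is impossible for disjoint continua in a closed disk.

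The components of the sets $\{|u-l\varepsilon/3|<\varepsilon/3\}$, $l\in\Z$, form an open cover of $\Delta$ in which each point is covered at most twice. If one of them meets all three sides, take its closure. Otherwise assign each component to a side that it misses, and let $U_i$ be the union of those assigned to the $i$-th side. Then $U_1\cap U_2\cap U_3=\emptyset$. A partition of unity subordinate to $U_1,U_2,U_3$ therefore maps $\Delta$ to the boundary of the standard $2$-simplex, and maps the $i$-th side into the edge where the $i$-th coordinate vanishes. Its restriction to $\partial\Delta$ has degree $\pm1$ and extends over $\Delta$, a contradiction.
\end{proof}

\begin{lemma}\label{selection}
For each $\varepsilon>0$ there are continuous maps $\zeta:C(\Delta)\to\R$ and $\tau:C(\Delta)\to[-\pi/4,\pi/4]$, with $\zeta$ odd and $\tau$ even, having the following property. For every $u$ there is a spanning continuum on which $|u-\zeta(u)|<\varepsilon$, and which contains points $e^{it'},e^{it''}$ of the arc with $t'\leq\tau(u)\leq t''$.
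\end{lemma}

\begin{proof}
For each spanning continuum $K$ choose a point $e^{it_K}\in K$ on the arc. By Lemma \ref{Y}, the open sets $\{u:\osc_Ku<\varepsilon/2\}$ cover the metric space $C(\Delta)$. Take a locally finite partition of unity $(\psi_K)$ subordinate to them. Averaging $\psi_K(u)$ with $\psi_K(-u)$, we may assume that each $\psi_K$ is even. Define
$$\zeta(u)=\sum_K\psi_K(u)\,u(e^{it_K}),\qquad \tau(u)=\sum_K\psi_K(u)\,t_K.$$
The finitely many $K$ with $\psi_K(u)>0$ intersect pairwise. Their union is thus a spanning continuum on which $u$ has oscillation less than $\varepsilon$. It has the required properties because $\zeta(u)$ and $\tau(u)$ are convex combinations.
\end{proof}

\subsection{Lower Bound for the Mass}

For $o\in\operatorname{int}E^2$ and $\varphi\in\R$, consider the quadrant
$$Q(o,\varphi)=E^2\cap\{o+\rho e^{i(\varphi+t)}:\rho\geq0,\ |t|\leq\pi/4\}.$$
Let $H_{o,\varphi}:\Delta\to Q(o,\varphi)$ be the homeomorphism which maps the radius of angle $t$ affinely onto the segment from $o$ to $\partial E^2$ of angle $\varphi+t$. It depends continuously on $(o,\varphi)$, and it defines the legs and the arc of the quadrant.

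\begin{lemma}\label{quadrant}
Suppose that $|o|\leq0.42\,b$. Let $K\subset Q(o,\varphi)$ be a continuum that meets both legs and contains points $q',q''$ of the arc, possibly equal. Then every point $q$ of the closed subarc from $q'$ to $q''$ satisfies $\per K\geq2|q-o|$.
\end{lemma}

\begin{proof}
We first check that $q$ lies in the closed disk with diameter $q'q''$, and may assume that $q\neq q',q''$. The image of the quadrant under $T$ has angle at most $102^\circ$ at $To$. Since $\arcsin0.42<25^\circ$, its arc subtends at most $102^\circ+2\cdot25^\circ=152^\circ$ at the origin. The inscribed angle at $Tq$ between $Tq'$ and $Tq''$ is then at least $104^\circ$. Hence $\angle q'qq''\geq92^\circ$, as needed.

Now use coordinates with origin $o$ and with the legs on the positive axes. Choose $A=(\alpha,0)$ and $B=(0,\beta)$ in $K$. After relabeling, $A,q',q'',B$ lie in this cyclic order on the boundary of the convex set $Q(o,\varphi)$. So they are the vertices of a convex quadrilateral, possibly degenerate, in the convex hull of $K$. As $|A-B|=|A+B|$,
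\begin{align*}
\per K&\geq|q'-q''|+|q'-A|+|A+B|+|q''-B|\\
&\geq|q'-q''|+|q'+q''|\geq2|q|.
\end{align*}
The last step uses $|2q-q'-q''|\leq|q'-q''|$, which is the first paragraph.
\end{proof}

Let $0<\varepsilon<1$ and $\eta>0$, and let $M$ be a full ellipse containing the $2\eta$-neighborhood of $E^2$. For $s\in\mathcal{S}(M)$, extended by zero, let $u_s$ be the convolution of $s$ with a fixed smooth probability density supported in the disk of radius $\varepsilon\eta$ about $0$. The map $s\mapsto u_s$ is odd and continuous from $\mathcal{S}(M)$ to $C(E^2)$.

\begin{lemma}\label{mass}
Let $K_0,\dots,K_{m-1}\subset E^2$ be continua at mutual distances at least $2\eta$, on which $|u_s|\leq\varepsilon$. Then
$$\frac12\sum_j\per K_j\leq\frac{1+\varepsilon}{1-\varepsilon}\,\M(\partial s).$$
\end{lemma}

\begin{proof}
On the $\eta$-neighborhood $U$ of $E^2$, the usual estimates for convolutions give
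$$\int_U|\nabla u_s|\leq2\M(\partial s),\qquad \int_U(1-|u_s|)\leq\int_U|s-u_s|\leq2\varepsilon\eta\,\M(\partial s).$$
The Lipschitz functions $\chi_j=(1-\dist(\cdot,K_j)/\eta)_+\,(1-|u_s|)$ vanish outside disjoint open subsets of $U$. By the product rule,
$$\sum_j\int|\nabla\chi_j|\leq2(1+\varepsilon)\M(\partial s).$$
Along any line that meets $K_j$, the function $\chi_j$ rises from $0$ to at least $1-\varepsilon$ and returns to $0$. Hence $\int|\langle\nabla\chi_j,e^{i\theta}\rangle|$ is at least $2(1-\varepsilon)$ times the length of the projection of $K_j$ along $e^{i\theta}$. Integrating over $\theta\in[0,\pi]$ and applying Cauchy's formula, we get $\int|\nabla\chi_j|\geq(1-\varepsilon)\per K_j$.
\end{proof}

\subsection{Rotating the Quadrants}

We now apply Lemma \ref{BU} to two opposite quadrants for $p=1,2$, and to four quadrants for $p=3,4$.

\begin{proposition}\label{lower}
For $p=1,2,3,4$, the width $\omega_p(E^2)$ is at least $d$, $D$, $2d$, $d+D$, respectively.
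\end{proposition}

\begin{proof}
Widths scale linearly, so it suffices to prove these bounds for $M=(1+\delta)E^2$ and every $\delta>0$. Let $\Phi:X\to\mathcal{Z}(M)$ be a $p$-sweepout with $L=\sup_x\M(\Phi(x))<\infty$. The double cover $\widetilde X=\{(x,s):\partial s=\Phi(x)\}$ has class $\lambda=\Phi^*\overline\lambda$, with $\lambda^p\neq0$. We denote its points simply by $s$. Put $m=2$ if $p\leq2$ and $m=4$ otherwise, so that $p$ is $m-1$ or $m$.

Fix $0<\varepsilon<1$, and fix $0<\eta\leq b/150$ so small that $M$ contains the $2\eta$-neighborhood of $E^2$. Let $Z=\{|z|\leq4\kappa+\eta\}$. For $(s,\varphi,z)\in\widetilde X\times\R\times Z$ put $o=z+2\eta e^{i\varphi}$, so that $|o|\leq4\kappa+3\eta\leq0.42\,b$. Using Lemma \ref{selection}, define
$$f=\zeta(u_s\circ H_{o,\varphi}),\qquad t=\tau(u_s\circ H_{o,\varphi}),\qquad q=H_{o,\varphi}(e^{it})\in\partial E^2.$$
Write the outer unit normal at $q$ as $n=e^{i\theta}$ with $|\theta-\varphi-t|<\pi/2$. These are continuous functions of $(s,\varphi,z)$. In the variable $s$, the function $f$ is odd and $\theta$ is even. Adding $2\pi$ to $\varphi$ preserves $f$ and adds $2\pi$ to $\theta$. A subscript $j$ will mean evaluation at $(s,\varphi_j,z)$, and we put $v=\sum_jn_j$.

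\medskip
\textbf{Step 1:} \textit{If $f_0=\dots=f_{m-1}=0$, then}
\begin{equation}\label{key}
\frac{1+\varepsilon}{1-\varepsilon}\,L+2m\eta\ \geq\ R:=\sum_jh(\theta_j)-\langle z,v\rangle.
\end{equation}

The right-angled cones with vertex $z$ and axes $e^{i\varphi_j}$ have disjoint interiors. The quadrant $Q(o_j,\varphi_j)$ lies in the $j$-th cone, at distance $\sqrt2\,\eta$ from its boundary. So the quadrants are more than $2\eta$ apart. By Lemmas \ref{selection} and \ref{quadrant}, the $j$-th quadrant contains a continuum $K_j$ on which $|u_s|<\varepsilon$ and for which
$$\tfrac12\per K_j\geq|q_j-o_j|\geq\langle q_j-o_j,n_j\rangle\geq h(\theta_j)-\langle z,n_j\rangle-2\eta.$$
Now Lemma \ref{mass} gives (\ref{key}). As $\varepsilon$ and $\eta$ are arbitrarily small, it remains to find a common zero of the $f_j$ at which $R$ is at least the asserted bound.

\medskip
\textbf{Step 2:} \textit{The cases $p=1,3$.}

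Lemma \ref{BU} (i) gives a common zero with $z=0$. There $R\geq mb$, which is $d$ for $p=1$ and $2d$ for $p=3$. For the disk this already proves the proposition, since $\omega_p\leq\omega_{p+1}$.

\medskip
\textbf{Step 3:} \textit{The cases $p=2,4$.}

Take $k=-\kappa v\in\operatorname{int}Z$, and
$$g=\cos\frac{\theta_0+\theta_1}{2}\quad\text{if }m=2,\qquad g=\cos\frac{\theta_0-\theta_1+\theta_2-\theta_3}{2}\quad\text{if }m=4.$$
Adding $2\pi/m$ to $\varphi$ replaces $(\theta_0,\dots,\theta_{m-1})$ by $(\theta_1,\dots,\theta_{m-1},\theta_0+2\pi)$. This preserves $k$ and changes the sign of $g$. So Lemma \ref{BU} (ii) gives a common zero of the $f_j$ at which $g=0$ and $z=-\kappa v$. There, by (\ref{means}),
$$R\geq\frac{m(a+b)}{2}+\kappa\Big(\operatorname{Re}\sum_jn_j^2+|v|^2\Big).$$

If $m=2$, then $g=0$ means $n_0n_1=-1$. Thus $\sum_jn_j^2=v^2+2$, and $R\geq a+b+2\kappa=D$.

If $m=4$, put $A=n_0+n_2$ and $B=n_1+n_3$. These are real multiples of $e^{i(\theta_0+\theta_2)/2}$ and $e^{i(\theta_1+\theta_3)/2}$. So $g=0$ gives both $A\perp B$ and $n_0n_2=-n_1n_3$. Therefore
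$$\Big|\sum_jn_j^2\Big|=|A^2+B^2|\leq|A|^2+|B|^2=|v|^2,$$
and $R\geq2(a+b)=d+D$.
\end{proof}

\section{The Widths of a Full Ellipse}\label{sec:4}

In this section we exhibit sweepouts that attain the bounds of Proposition \ref{lower}.

\subsection{Sweepouts for $E^2$}

For $\psi\in[0,\pi]$ and $|x|\leq a$, put
$$G_\psi(x)=|x+a\cos\psi|-a|\cos\psi|.$$
Then $G_0(x)=x$ and $G_\pi(x)=-x$, so the rule $G_{\psi+\pi}=-G_\psi$ extends $G_\psi$ continuously to all $\psi\in\R$. Define continuous odd maps $c\mapsto P_c$ from $S^p$ to $C(E^2)$ by
\begin{align*}
p=1:&\quad P_c=c_0+c_1x,\\
p=2:&\quad P_c=c_0+c_1x+c_2y,\\
p=3:&\quad P_c=c_0+c_1y+\rho\,G_\psi(x),\quad\text{where } c_2+ic_3=\rho e^{i\psi},\\
p=4:&\quad P_c=c_0+c_1x+c_2y+c_3(x^2-y^2)+c_4xy.
\end{align*}
The zero set of $P_c$ is contained in a vertical line if $p=1$, and in a line if $p=2$. If $p=3$, it is contained in a graph $y=y_0+k|x-x_0|$ or in two vertical lines. If $p=4$, it is contained in a line or in a rectangular hyperbola, which may degenerate to two perpendicular lines.

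In every case the zero set lies on at most two convex curves. So it has area zero, and its length in any disk is at most twice the circumference of that disk. It follows that $c\mapsto\operatorname{sign}P_c$ is an odd map $S^p\to\mathcal{S}(E^2)$, continuous by dominated convergence. It induces a map
$$F_p:\mathbb{RP}^p\to\mathcal{Z}(E^2)$$
under which the double cover $\partial$ pulls back to $S^p\to\mathbb{RP}^p$. Hence $F_p$ is a $p$-sweepout. The mass of $F_p([c])$ in any open set is at most the length of the zero set there. In particular $F_p$ has no concentration of mass.

\begin{lemma}\label{V}
A graph $y=y_0+k|x-x_0|$ has length at most $2d$ in $E^2$.
\end{lemma}

\begin{proof}
The half ellipse $E^2\cap\{x\geq0\}$ has diameter $d$. Indeed, any two of its extreme points can be written as $(a\cos(\alpha\pm\beta),b\sin(\alpha\pm\beta))$ with $|\alpha|+|\beta|\leq\pi/2$. Since $a^2\leq2b^2$, their squared distance is
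$$4\sin^2\beta\,(a^2\sin^2\alpha+b^2\cos^2\alpha)\leq4b^2\cos^2\alpha\,(1+\sin^2\alpha)\leq d^2.$$

Let $l(x)$ be the length in $E^2$ of the ray from $(x,y_0)$ in the direction $(1,k)$. By symmetry, the graph has length $l(x_0)+l(-x_0)$ in $E^2$. If one of its two rays misses $E^2$, this is at most $D\leq2d$. Otherwise $\pm x_0$ both belong to the projection to the first coordinate of the convex set
$$\{(x,t):t\geq0,\ (x+t,y_0+kt)\in E^2\}.$$
On this projection $l$ is proportional to the length of the fiber, so it is concave. Thus $l(x_0)+l(-x_0)\leq2l(0)\leq2d$, because the ray from $(0,y_0)$ stays in $\{x\geq0\}$.
\end{proof}

\begin{lemma}\label{hyperbola}
A rectangular hyperbola, possibly degenerate, has length at most $d+D$ in $E^2$.
\end{lemma}

\begin{proof}
In suitable Cartesian coordinates the curve is $\xi_1\xi_2=\gamma$, with $\gamma\geq0$. It is the union of two branches $\Gamma^\pm\subset\{\pm\xi_1\geq0,\ \pm\xi_2\geq0\}$. Along each branch, suitably oriented, $\xi_1$ is nondecreasing and $\xi_2$ is nonincreasing. So the length of $\Gamma^\pm\cap E^2$ is at most the oscillation of $\ell=\xi_1-\xi_2$ on this set. If at most one branch meets $E^2$, the total length is at most $\sqrt2\,D\leq d+D$.

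Otherwise let $\ell$ attain its maximum on $\Gamma^\pm\cap E^2$ at $A^\pm$, and its minimum at $B^\pm$. The total length is at most
$$[\ell(A^+)-\ell(B^-)]+[\ell(A^-)-\ell(B^+)].$$
Let $r_1,r_2$ be the values of the radial function $r$ in the directions of the two coordinate axes. The vector $A^+-B^-$ belongs to $2E^2$, and its components $(v_1,v_2)$ along these axes satisfy $v_2\geq0$. A radius of $E^2$ and the tangent at its endpoint are within $12^\circ$ of being perpendicular, since $T$ makes them perpendicular. The supporting line of $2E^2$ at the vector $(2r_1,0)$ therefore gives $v_1+\nu v_2\leq2r_1$ for some $|\nu|\leq1$. Hence the first bracket is $v_1-v_2\leq2r_1$. The same argument for $B^+-A^-$, with the axes exchanged, bounds the second bracket by $2r_2$. Finally $r_1+r_2\leq a+b$ by (\ref{means}), as the two directions are perpendicular.
\end{proof}

\subsection{The First Widths of $B^2$ and $E^2$}

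We can now prove the main result.

\begin{theorem}\label{main}
For the unit disk,
\begin{itemize}
\item[(i)] $\omega_1(B^2)=\omega_2(B^2)=2$;
\item[(ii)] $\omega_3(B^2)=\omega_4(B^2)=4$.
\end{itemize}
For every full ellipse $E^2$ whose axes satisfy $d\leq D\leq6d/5$, and so for every full ellipse sufficiently close to $B^2$,
\begin{itemize}
\item[(iii)] $\omega_1(E^2)=d$ and $\omega_2(E^2)=D$;
\item[(iv)] $\omega_3(E^2)=2d$ and $\omega_4(E^2)=d+D$.
\end{itemize}
\end{theorem}

\begin{proof}
Vertical chords of $E^2$ have length at most $d$, and all chords have length at most $D$. Together with Lemmas \ref{V} and \ref{hyperbola}, this shows that the cycles of $F_1,F_2,F_3,F_4$ have mass at most $d$, $D$, $2d$, $d+D$, respectively. Proposition \ref{lower} gives the matching lower bounds for the widths. This proves (iii) and (iv), and the case $d=D=2$ is (i) and (ii).
\end{proof}

\end{document}
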